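\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\nats}{\mathbb N}
\newcommand{\ints}{\mathbb Z}
\newcommand{\rats}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}
\title{On the case of equality in the group theoretic Morse-Hedlund theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Morse-Hedlund theorem identifies Sturmian words as the aperiodic words with the fewest factors. Charlier, Puzynina and Zamboni extended it to factors counted up to the action of groups $G_n\subseteq S_n$. An aperiodic word has at least $\epsilon(G_n)+1$ classes of factors of length $n$, where $\epsilon(G_n)$ is the number of orbits, and equality at every length forces the word to be Sturmian. They also gave a converse for Abelian groups, with embeddings depending on the word. We prove that equality at all sufficiently large lengths already forces the word to be Sturmian, whatever the groups, and that no density of lengths smaller than $1$ suffices. We then determine when the converse holds for all Sturmian words at once: the orbits must be intervals, or intervals folded about the centre, and the group must identify the factors having the same letter counts on each orbit. An Abelian group has such an embedding exactly when its exponent divides $12$. Finally, for each Sturmian word and all large $n$, we find all regular groups attaining the bound. It follows that the converse for Abelian groups does not extend to arbitrary groups, for any Sturmian word.
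\end{abstract}
\end{frontmatter}

\section{Introduction}

Morse and Hedlund \cite{MH1,MH2} showed that an infinite word which is not ultimately periodic has more than $n$ factors of length $n$, for every $n$. The words with exactly $n+1$ factors of each length are the Sturmian words. The same words are extremal for other ways of counting. Among aperiodic words they are characterized by having two Abelian classes of factors of each length (Coven and Hedlund \cite{CH}). They are also characterized by having $\lceil n/2\rceil+1$ factors of length $n$ up to reversal (Allouche, Campbell, Li, Shallit and Stipulanti \cite{ACLSS}; see also \cite{DP}).

Charlier, Puzynina and Zamboni \cite{CPZ} found a common setting for such results. Given a sequence $\omega=(G_n)_{n\ge1}$ of subgroups $G_n\subseteq S_n$, let $p_{\omega,x}(n)$ count the factors of $x$ of length $n$ up to permutation of positions by $G_n$. Let $\epsilon(G_n)$ be the number of orbits of $G_n$ on the positions. Their Theorem~1 says that $p_{\omega,x}(n)\ge\epsilon(G_n)+1$ for aperiodic $x$, and that $x$ is Sturmian if equality holds for every $n$. Their Theorem~2 says that if $x$ is Sturmian and the $G_n$ are Abelian, then equality is reached after replacing each $G_n$ by an isomorphic subgroup of $S_n$, chosen in terms of $x$. More recently, Launer, Puzynina and Voloshinova \cite{LPV} proved that for a Sturmian word every number of classes between $2$ and $n+1$ is realized by some group. Machacek \cite{Mac} showed that Sturmian words need not be extremal if the letters may be permuted too.

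In this note we strengthen both directions. We first show that finitely many lengths may be discarded: an aperiodic word with $p_{\omega,x}(n)=\epsilon(G_n)+1$ for all large $n$ is Sturmian. The argument of \cite{CPZ} does not apply here, because it takes place at the first length where $x$ ceases to look Sturmian. Next we characterize the sequences $\omega$ for which equality holds for every Sturmian word, and hence gives a necessary and sufficient condition. Only two kinds of orbit partition can occur. One contains the factor and Abelian complexities, and the other contains the reflection complexity. Lastly we classify the regular groups attaining the bound for a given Sturmian word, and deduce that the Abelian hypothesis in \cite[Theorem~2]{CPZ} cannot be removed.

The first two results rest on the observation that, in the case of equality, every invariant function of a factor is an affine function of its letters. For the trivial group this is the affine independence of Sturmian factors, studied by O'Bryant \cite{OB}. Linear algebra has also been used to bound factor complexity by Andrieu and Cassaigne (see \cite{And}).

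\section{Main Results}

A subgroup $G\subseteq S_n$ acts on words of length $n$ by permuting positions, and this induces an equivalence relation $\sim_G$ on the set $\Fact_x(n)$ of factors of length $n$ of a word $x=x_0x_1\cdots\in\A^\nats$, where $\A$ is a finite alphabet. We call $G$ \emph{extremal for $x$} if $\sim_G$ has exactly $\epsilon(G)+1$ classes. We call $G$ \emph{uniformly extremal} if it is extremal for every Sturmian word.

A partition of $\{1,\dots,n\}$ is an \emph{interval partition} if its blocks are intervals. It is \emph{folded} if it is the inverse image of an interval partition of $\{1,\dots,\lceil n/2\rceil\}$ under $i\mapsto\min(i,n+1-i)$. For instance, $\{1,2,7,8\},\{3,6\},\{4,5\}$ is folded. The \emph{Young subgroup} of a partition consists of all permutations preserving each block.

\begin{thm}\label{rigid}
Let $x\in\A^\nats$ be aperiodic and let $\omega=(G_n)_{n\ge1}$ be any sequence of subgroups $G_n\subseteq S_n$. If $p_{\omega,x}(n)=\epsilon(G_n)+1$ for all sufficiently large $n$, then $x$ is Sturmian.
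\end{thm}

\begin{thm}\label{uniform}
A subgroup $G\subseteq S_n$ is uniformly extremal if and only if
\begin{itemize}
\item[(i)] its orbits form an interval partition or a folded partition, and
\item[(ii)] any two factors of length $n$ of the same Sturmian word which have the same number of $1$'s on each orbit are $G$-equivalent.
\end{itemize}
In particular, a Young subgroup is uniformly extremal if and only if it satisfies {\rm(i)}.
\end{thm}

Thus the statement ``an aperiodic word $x$ is Sturmian if and only if $p_{\omega,x}(n)=\epsilon(G_n)+1$ for all $n$'' is true precisely when every $G_n$ satisfies (i) and (ii). In that case ``all $n$'' may be replaced by ``all large $n$''.

Recall that a permutation group is \emph{regular} if it is transitive with trivial point stabilizers.

\begin{thm}\label{regular}
Let $x$ be a Sturmian word of slope $\alpha$. Put $k=\lfloor n\min(\alpha,1-\alpha)\rfloor$ and suppose that $k\ge3$ and $n\ge2k+5$, as is the case for all large $n$. A regular subgroup $G\subseteq S_n$ has a conjugate which is extremal for $x$ if and only if either $G$ is cyclic, or $G$ is dihedral and one of the two Abelian classes of $\Fact_x(n)$ is a singleton.
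\end{thm}

\begin{remark}
In Theorem~\ref{rigid}, a set of lengths of density $1-\eta$ is not enough, however small $\eta>0$ is. Take $\alpha$ irrational with $\eta<\min(\alpha,1-\alpha)$. Put $\sigma_i=\lfloor i\alpha\rfloor$ for even $i$, $\sigma_i=\lfloor i\alpha+\eta\rfloor$ for odd $i$, and $x_i=\sigma_{i+1}-\sigma_i\in\{0,1\}$. The letter $1$ has frequency $\alpha$, so $x$ is aperiodic. The numbers $\sigma_i-i\alpha$ have supremum $\eta$ and infimum $-1$. Hence some factor $u$ has $\bigl||u|_1-\alpha|u|\bigr|>1$, and $x$ is not Sturmian. Yet $S_n$ is extremal for $x$ unless $n$ is odd and $n\alpha$ is within $\eta$ of an integer, and these $n$ have density $\eta$. We have not been able to decide whether a set of density $1$ always suffices.
\end{remark}

\begin{remark}
Theorem~\ref{rigid} does not reduce, length by length, to Abelian complexity. Double each letter of a Sturmian word and let $n=2m+1\ge3$. The odd positions of a factor spell a Sturmian factor of length $m+1$, and the even positions spell its prefix or suffix of length $m$. The pair of their numbers of $1$'s takes three values, with distinct sums. So the Young subgroup of the partition by parity is extremal, although there are three Abelian classes.
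\end{remark}

We recall some standard facts, for which see \cite[Chapter~2]{Lo}. A factor is \emph{right} (resp.\ \emph{left}) \emph{special} if it has two one-letter extensions to the right (resp.\ left), and \emph{bispecial} if it is both. An aperiodic word has special factors of both kinds of every length. If it is also recurrent, it has arbitrarily long bispecial factors. A Sturmian word is recurrent, and its left special factors are the prefixes of a single infinite word $c$. The words $c$, $0c$ and $1c$ all have the same factors as the given word. For $a\in\{0,1\}$ we write $\bar a=1-a$, and $T$ denotes the shift on sequences.

\begin{lemma}\label{free}
Let $y\in\{0,1\}^\nats$ be aperiodic and $A\in\rats[T]$. If $A(T)y$ is ultimately periodic, then $A=0$.
\end{lemma}

\begin{proof}
Multiplying $A$ by a suitable $T^{k+q}-T^k$, we may assume $A(T)y=0$. If $A\ne0$ has degree $m$, then $y_{i+m}$ is determined by the preceding $m$ letters, so $y$ is ultimately periodic.
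\end{proof}

\begin{lemma}\label{affine}
Let $\chi:\A\to\{0,1\}$ be such that $\chi(x)$ is aperiodic, and let $G\subseteq S_n$. The functions on $\Fact_x(n)$ given by
\[
w\mapsto1\qquad\text{and}\qquad w\mapsto\sum_{j\in E}\chi(w_j)\quad(E\text{ an orbit of }G)
\]
are linearly independent. If $G$ is extremal for $x$, they span all rational functions which are constant on $\sim_G$ classes.
\end{lemma}

\begin{proof}
Independence follows from Lemma~\ref{free}. These $\epsilon(G)+1$ functions are constant on classes, and the space of all such functions has dimension equal to the number of classes.
\end{proof}

The main step towards Theorem~\ref{rigid} is the following proposition, in which the groups no longer appear.

\begin{proposition}\label{quad}
Let $x\in\{0,1\}^\nats$ be aperiodic and $M\ge1$. Suppose that for each $m\ge M$ there are rationals $b_{m,0},\dots,b_{m,m},c_m$ such that
\begin{equation}\label{star}
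x_ix_{i+m}=c_m+\sum_{j=0}^m b_{m,j}\,x_{i+j}\qquad\text{for all }i\ge0.
\end{equation}
Then $x$ is Sturmian.
\end{proposition}

\begin{proof}
Apply \eqref{star} to the two extensions of a special factor and subtract. This gives, for $m\ge M$:
\begin{itemize}
\item[(R)] every right special factor of length $m$ begins with the letter $r_m:=b_{m,m}$;
\item[(L)] every left special factor of length $m$ ends with the letter $b_{m,0}$.
\end{itemize}

\emph{Step 1: for each $k$, the factors of $x$ with period $k$ have bounded length.}
Suppose not. As $x$ is aperiodic, it has arbitrarily long factors $aub$ such that $u$ has period $k$ while $au$ and $ub$ do not. Infinitely many of these $u$ share their first $k$ and their last $k$ letters, and hence also $a$ and $b$. Choose two of them with $|u|\ge M+k$ and $|u'|>|u|+k$. Then $au'$ begins with $au\bar b$, the word $u'b$ ends with $\bar aub$, and $u'$ contains $\bar au\bar b$. So $au$ and $\bar au$ are both right special, contrary to (R).

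\emph{Step 2: $x$ has only one right special factor of each large length.}
Suffixes of right special factors are right special. By (R), a right special factor of length $m\ge M$ therefore has the form $r_mr_{m-1}\cdots r_Ms$ with $|s|=M-1$. Suppose the claim fails. Then the same two words $s\ne s'$ occur in this way for infinitely many $m$. The longest common prefix of the two factors is right special and has length $m-k$, where $k\ge1$ depends only on $s,s'$. For large $m$ it begins both with $r_m\cdots r_M$ and with $r_{m-k}\cdots r_M$. Hence $r_m\cdots r_M$ has period $k$, contrary to Step~1.

\emph{Step 3: some suffix $y$ of $x$ is recurrent.}
By Step~2, each suffix of $x$ has $n+\kappa$ factors of every large length $n$, for some integer $\kappa\ge1$ depending on the suffix. Choose $y$ with $\kappa$ minimal. If a factor of $y$ occurred only finitely often, a later suffix would miss a factor of every large length and would have smaller $\kappa$. Thus $y$ is recurrent. It follows that $y$ also has exactly one left special factor of each large length.

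\emph{Step 4: $y$ is Sturmian.}
Let $z\in\{0,1\}^\ints$ have the same factors as $y$. Let $\Lambda$ be the rational span of the constant sequence $1$ and the sequences $T^tz$, $t\in\ints$. This space is shift invariant and contains $(z_iz_{i+m})_i$ for all $m\ge M$. We fix $j\ge1$ and show that it contains $(z_iz_{i+j})_i$.

Put $d=\kappa+1$ and let $w$ be a bispecial factor of $y$ of large length $L$. As in \cite{AR}, consider the Rauzy graph whose vertices and edges are the factors of $y$ of lengths $L$ and $L+1$. It is strongly connected, it has $L+d$ edges, and $w$ is its only branching vertex. So it consists of two cycles meeting only at $w$. They spell words $wu$ and $wv$, both ending in $w$, where $u$ and $v$ begin with different letters and
\[
q:=|u|\le|v|,\qquad |u|+|v|=L+d .
\]
The word $wu$ has period $q$. By Step~1 we may take $L$ so large that $q\ge M$. Since $L-q\ge(L-d)/2$, we may also assume $L-q\ge\max(j,M)$ and $|v|\ge d$.

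The words $wvu$ and $wuv$ have length $2L+d$, and both begin and end with $w$. Their letterwise difference $wvu-wuv$ is therefore of the form
\[
0^L\,\delta_1\cdots\delta_d\,0^L,\qquad\delta_1\ne0 .
\]
Now $W=wv$ is a prefix of $wvu$, and is also obtained from $wuv$ by deleting the first $q$ letters. Hence for $q<t\le|W|$ the difference $W_t-W_{t-q}$ equals $\delta_{t-L}$ if $L<t\le L+d$, and is $0$ otherwise.

Put $\xi_i=1$ if $z$ has an occurrence of $wv$ in which $v$ starts at position $i+1$, and $\xi_i=0$ otherwise. Two such occurrences are at least $|v|\ge d$ apart. Since $q\le L$, each block $z_{i-q}\cdots z_i$ lies inside an occurrence of $wu$ or of $wv$. It follows that
\[
z_i-z_{i-q}=\sum_{k=1}^d\delta_k\,\xi_{i-k}\qquad(i\in\ints).
\]
If $\xi_{i-k}=1$ and $1\le e\le L-q$, then $z_{i+e}=v_{k+e}$. Multiplying by $z_{i+e}$ thus gives
\begin{equation}\label{key}
z_iz_{i+e}-z_{i-q}z_{i+e}=\sum_{k=1}^d\delta_k\,v_{k+e}\,\xi_{i-k}\qquad(1\le e\le L-q).
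\end{equation}

For $M\le e\le L-q$ the left side of \eqref{key}, as a sequence in $i$, belongs to $\Lambda$. Moreover, for large $L$ the corresponding vectors $(v_{e+1},\dots,v_{e+d})$ span $\rats^d$. Otherwise the word $v_{M+1}\cdots v_{L-q}$ would satisfy a linear recurrence of order less than $d$. Apart from a prefix of length at most $2^d+d$ it would then have a period at most $2^d$, which Step~1 excludes when $L$ is large.

A linear combination of these instances of \eqref{key} therefore has right side $\delta_1\xi_{i-1}$, so $\xi\in\Lambda$. Now take $e=j$ in \eqref{key}. Since $q+j\ge M$, we obtain $(z_iz_{i+j})_i\in\Lambda$.

Write $z_iz_{i+j}=c+\sum_t b_tz_{i+t}$, a finite sum. The largest $t$ with $b_t\neq0$ cannot exceed $j$, as one sees by comparing the two extensions of a long right special factor. Left special factors show in the same way that $b_t=0$ for $t<0$. Thus $y$ satisfies an identity \eqref{star} for every $m\ge1$. By (R), applied to $y$ with $M=1$, it has a single right special factor of each length. So $y$ is Sturmian.

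\emph{Step 5: $x$ is Sturmian.}
Otherwise $x$ has a suffix $ay$ such that $y$ is Sturmian and $ay$ is not. By recurrence $y$ has a left extension with the same factors, which must be $\bar ay$. Hence every prefix of $y$ is left special in $x$. Let $c$ be the infinite word whose prefixes are the left special factors of $y$. By (L), $y_t=c_t$ for all large $t$. Also $y\ne c$, because $ac$ is Sturmian. If $t$ is the last index with $y_t\ne c_t$, then all prefixes of $T^{t+1}c$ are left special in $y$. Thus $T^{t+1}c=c$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Suppose $G_n$ is extremal for $x$ for all $n\ge N$. For a letter $b$ let $\chi_b$ be its indicator sequence in $x$, and choose $a$ such that $y=\chi_a$ is aperiodic. Call a sequence \emph{affine} if it has the form $A(T)y+c$ with $A\in\rats[T]$ and $c\in\rats$. By Lemma~\ref{affine}, for $n\ge N$ any rational function of the Abelian class of $x_i\cdots x_{i+n-1}$ is affine as a sequence in $i$, with $\deg A<n$.

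We first show that $x$ is binary. Let $b\ne a$ occur in $x$. We have
\[
\chi_b(i)=|x_i\cdots x_{i+N}|_b-|x_{i+1}\cdots x_{i+N}|_b ,
\]
so $\chi_b=A(T)y+c$. Here $A\ne0$ because $\chi_b$ is not constant, and so $\chi_b$ is aperiodic by Lemma~\ref{free}. Exchanging the roles of $a$ and $b$ gives $y=B(T)\chi_b+c'$. Lemma~\ref{free} now yields $AB=1$, so $A$ is a constant. As $\chi_b$ and $y$ are distinct non-constant sequences of $0$'s and $1$'s, we get $\chi_b=1-y$. Thus $x$ is binary, and we may identify it with $y$.

Put $\ell_n(i)=x_i+\cdots+x_{i+n-1}$. The sequence $\ell_n^2$ is affine for $n\ge N$, and
\[
2x_ix_{i+m}=\ell_{m+1}(i)^2-\ell_m(i)^2-\ell_m(i+1)^2+\ell_{m-1}(i+1)^2 .
\]
Hence \eqref{star} holds for all $m>N$, and Proposition~\ref{quad} applies.
\end{proof}

For the remaining theorems we use the description of Sturmian words by rotations \cite[Chapter~2]{Lo}. The factors of length $n$ of a Sturmian word of irrational slope $\alpha\in(0,1)$ are the words $w(\theta)$, $\theta\in\mathbb R/\ints$, where
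\[
w_j(\theta)=\lfloor\theta+j\alpha\rfloor-\lfloor\theta+(j-1)\alpha\rfloor\qquad(1\le j\le n).
\]
The points $\theta_t=-t\alpha$, $0\le t\le n$, cut the circle into $n+1$ arcs, one for each factor. When $\theta$ increases through $\theta_t$, the letter $w_t$ changes from $0$ to $1$ (if $t\ge1$) and the letter $w_{t+1}$ changes from $1$ to $0$ (if $t<n$). No other letter changes. The reflection $\theta\mapsto-n\alpha-\theta$ exchanges $\theta_t$ with $\theta_{n-t}$, and away from these points it reverses $w(\theta)$.

Fix a partition $\mathcal P$ of $\{1,\dots,n\}$, and let $U$ be the space of rational functions on $\{1,\dots,n\}$ which are constant on its blocks. For $A\in U$ put $A_j=0$ when $j\notin\{1,\dots,n\}$, and write $a_t=A_t-A_{t+1}$. Define $b_t$ from $B\in U$ in the same way. We write $(s,t]$ for $\{s+1,\dots,t\}$.

\begin{lemma}\label{closure}
If the Young subgroup of $\mathcal P$ is uniformly extremal, then for all $A,B\in U$ and $q\ge1$,
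\begin{equation}\label{cl}
\sum_r\,(a_rb_{r+q}+a_{r+q}b_r)\,\one_{(r,r+q]}\in U .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the space of vectors $(a_0,\dots,a_n)$ coming from elements of $U$. The function
\[
f_A(\theta)=\sum_jA_jw_j(\theta)=\sum_{t=0}^na_t\lfloor\theta+t\alpha\rfloor
\]
jumps by $a_t$ at $\theta_t$. By Lemma~\ref{affine}, $f_Af_B=f_C+c$ for some $C\in U$ and some constant $c$. So the vector of jumps of $f_Af_B$ lies in $Z$. This holds for every irrational real $\alpha$, since adding an integer to $\alpha$ only adds constants to $f_A$ and $f_B$.

Put $h_{s,t}=a_sb_t+a_tb_s$. The jump of $f_Af_B$ at $\theta_t$ is
\[
\sum_s h_{s,t}\lfloor(s-t)\alpha\rfloor-a_tb_t .
\]
Using $\lfloor-q\alpha\rfloor=-\lfloor q\alpha\rfloor-1$ for $q\ge1$, the vector of jumps can be written as
\[
J_0+\sum_{q=1}^n\lfloor q\alpha\rfloor J_q,\qquad\text{where }J_q(t)=h_{t+q,t}-h_{t-q,t}\ \text{ for }q\ge1,
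\]
and $J_0$ does not depend on $\alpha$. Comparing slopes just below and just above $1/q$ shows that $J_q+J_{2q}+\cdots\in Z$. Downward induction gives $J_q\in Z$ for every $q\ge1$. Finally, $-J_q$ is the vector of successive differences of the function in \eqref{cl}, and these differences determine that function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Let $\mathcal P$ be the orbit partition of $G$, with $k$ blocks. The relation $\sim_G$ refines that of the Young subgroup of $\mathcal P$, and the latter has at least $k+1$ classes by Lemma~\ref{affine}. So $G$ is uniformly extremal if and only if this Young subgroup is uniformly extremal and (ii) holds. We may therefore assume that $G$ is the Young subgroup.

Suppose (i) holds. Call $t$ a \emph{cut} if $t\in\{0,n\}$ or if $t$ and $t+1$ lie in different blocks. The class of $w(\theta)$ can change only when $\theta$ passes a point $\theta_t$ with $t$ a cut. An interval partition has $k+1$ cuts, and hence at most $k+1$ classes; this case is already in \cite{CPZ} (see also \cite{CC}). A folded partition has $2k$ cuts, placed symmetrically. The reflection $\theta\mapsto-n\alpha-\theta$ permutes the $2k$ resulting arcs, fixes at most two of them, and preserves the class of $w(\theta)$. Again there are at most $k+1$ classes.

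Conversely, suppose $G$ is uniformly extremal. The \emph{hull} of a block is the smallest interval containing it. A \emph{gap} of a block is a non-empty interval $(s,t]$ disjoint from the block such that $s$ and $t+1$ belong to the block.

Let $E$ be a block with hull $(s,t]$. Taking $A=B=\one_E$ and $q=t-s$ in \eqref{cl} gives $\one_{(s,t]}\in U$. So every hull is a union of blocks.

Every gap $(s,t]$ of $E$ is a union of blocks as well. Indeed, a block $F$ meeting the gap lies in the hull of $E$. If $F$ were not contained in the gap, its hull would contain $s$ or $t+1$, and hence all of $E$. Then $E$ and $F$ would have the same hull, and so the same least element, which is absurd.

We may thus take $B=\one_{(s,t]}$ in \eqref{cl} whenever $(s,t]$ is a hull or a gap. For all $A\in U$ and $q\ge1$ this gives
\[
D_q:=a_{t-q}\one_{(t-q,t]}+a_{t+q}\one_{(t,t+q]}-a_{s-q}\one_{(s-q,s]}-a_{s+q}\one_{(s,s+q]}\in U .
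\]

If $(s,t]$ is a hull, then $s+1$ and $t$ lie in the same block. For $1\le q<t-s$ the equality $D_q(s+1)=D_q(t)$ reads $a_{s+q}=-a_{t-q}$. Together with $A_{s+1}=A_t$, this shows that every $A\in U$ is symmetric on $(s,t]$ about the midpoint of that interval.

If $(s,t]$ is a gap, then $s$ and $t+1$ lie in the same block. Put $\sigma_q=a_{s-q}+a_{t+q}$. The equality $D_q(s)=D_q(t+1)$ reads $\sigma_q=0$ for $q\le t-s$, and $\sigma_q=\sigma_{q-(t-s)}$ for $q>t-s$. Hence $\sigma_q=0$ for all $q\ge1$. Taking $A=1$ and $q=s$ gives $s+t=n$, so the gap is centred. As $A_s=A_{t+1}$, we also get $A_j=A_{n+1-j}$ for every $A\in U$ and every $j$ outside the gap.

If no block has a gap, then $\mathcal P$ is an interval partition. Suppose some block $E$ has a gap. Every $A\in U$ is symmetric outside this gap. In particular $E$ is symmetric, so its hull is centred, and every $A\in U$ is symmetric on that hull too. Thus all blocks are invariant under $j\mapsto n+1-j$. Since all their gaps are centred, $\mathcal P$ is folded.
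\end{proof}

We can now say exactly when the embeddings in \cite[Theorem~2]{CPZ} may be chosen independently of the word.

\begin{corollary}
An Abelian subgroup of $S_n$ is isomorphic to a uniformly extremal subgroup of $S_n$ if and only if its exponent divides $12$.
\end{corollary}

\begin{proof}
Let $G$ be Abelian and uniformly extremal. It suffices, for the direct implication, to show that its orbits have at most four elements. Suppose an orbit $E$ has at least five, and let $(s,t]$ be its hull, of length $m\ge5$. By (i), $E$ contains $s+1$, $t-2$, $t-1$ and $t$.

For $1/(m-1)<\alpha<1/(m-2)$, the two factors adjacent to $\theta_{t-1}$ restrict on $(s,t]$ to $10^{m-2}1$ and $10^{m-3}10$. For $1/(m-2)<\alpha<1/(m-3)$, the two factors adjacent to $\theta_{t-2}$ restrict to $10^{m-3}10$ and $10^{m-4}100$. In each case the two factors differ by an exchange of letters inside $E$, so they are $G$-equivalent by (ii). Hence the pairs $\{s+1,t\}$, $\{s+1,t-1\}$ and $\{s+1,t-2\}$ lie in one $G$-orbit. But $G$ induces a regular group on $E$, and under a regular group a point belongs to at most two images of a given pair. This is a contradiction.

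Conversely, let the group be a product of cyclic groups of orders $m_i\in\{2,3,4\}$. An Abelian subgroup of $S_n$ which is a product of cyclic groups of prime power orders $m_i$ satisfies $\sum m_i\le n$ \cite{Hof}. So we can let the factors act on disjoint intervals as $(1,2)$, $(1,2,3)$ or $(1,3,2,4)$, fixing all other positions. Each of these cycles generates a group which is transitive on the Sturmian factors of that length with a given number of $1$'s. The only case needing a check is that of $1010$, $0110$, $0101$, $1001$, which $(1,3,2,4)$ permutes cyclically. Thus (i) and (ii) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
Exchanging the letters if necessary, assume $\alpha<1/2$. Identify a factor with the set of positions of its $1$'s, so that $w(\theta)=\{j:\theta_j\in(\theta-\alpha,\theta]\}$. Label the positions by $\ints/n\ints$ according to the cyclic order of $\theta_1,\dots,\theta_n$. Each factor is then an interval of $\ints/n\ints$, of size $k$ or $k+1$. Passing $\theta_t$ with $0<t<n$ translates the interval by $1$. Passing $\theta_n$ appends the next point, and passing $\theta_0$ removes the first point. After a rotation of the labels, a largest Abelian class consists of
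\[
I_i=\{i,\dots,i+h-1\},\qquad 0\le i<N,
\]
where $h\in\{k,k+1\}$ and $N\ge(n+1)/2$. Our hypotheses give $h\ge3$, $n>2h$ and $N\ge h+2$. A transitive group is extremal exactly when each of the two Abelian classes lies in one orbit.

The group of translations of $\ints/n\ints$ is extremal, as was shown in \cite{CPZ} using interval exchanges. For even $n$ let $D$ be the regular dihedral group of all maps $i\mapsto i+2j$ and $i\mapsto2j+1-i$. Suppose one Abelian class is a singleton. Then $\theta_1,\dots,\theta_{n-1}$ are all passed within the other class. At $\theta_t$ position $t$ enters and position $t+1$ leaves, so their labels differ by $h$. Hence $h$ generates $\ints/n\ints$ and is odd. Since $D$ is transitive on the intervals of a given odd size, it is extremal. Isomorphic regular groups are conjugate, so sufficiency is proved.

Now let $G$ be regular and extremal. The orbit $\mathcal O$ of $I_0$ has more than $n/2$ members, so it has exactly $n$. Each point therefore lies in exactly $h$ members of $\mathcal O$. For $h-1\le p\le N-1$ the members containing $p$ must then be $I_{p-h+1},\dots,I_p$.

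For $h-1\le p\le N-2$ let $u_p\in G$ be the element sending $p$ to $p+1$. It maps the family $I_{p-h+1},\dots,I_p$ onto the family $I_{p-h+2},\dots,I_{p+1}$. Within each family $|I_i\setminus I_j|=|i-j|$, so $u_p$ preserves or reverses the order of the indices. Since $I_i\setminus I_{i+1}=\{i\}$ and $I_{i+1}\setminus I_i=\{i+h\}$, on the set $\{p-h+1,\dots,p+h-1\}$ the element $u_p$ acts as
\[
\text{either}\quad i\mapsto i+1\qquad\text{or}\qquad i\mapsto2p+1-i .
\]
By regularity, $u_p$ is an involution exactly in the second case.

Suppose the first case occurs for some $p$. By regularity $u_{p\pm1}=u_p$ whenever these are defined. So all the $u_p$ equal a single element, which sends $i$ to $i+1$ for $0\le i\le N+h-3$. The subgroup it generates has an orbit of more than $n/2$ points, and hence is $G$. Thus $G$ is cyclic.

Otherwise all the $u_p$ are involutions. The product $u_{p+1}u_p$ sends $i$ to $i+2$ for $|i-p|<h$. By regularity all these products equal one element $r$, and $r(i)=i+2$ for $0\le i\le N+h-4$. The dihedral group $\langle u_{h-1},u_h\rangle$ then has an orbit containing $0,\dots,N+h-2$, so it is $G$.

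It remains to show that the other Abelian class is a singleton. Relabel the positions, giving $r^j(h-1)$ the label $h-1+2j$ and $r^j(h)$ the label $h+2j$. This leaves the labels $0,\dots,N+h-2$ unchanged and identifies $G$ with $D$. An interval of even size is fixed by a reflection in $D$, whereas $I_0$ has trivial stabilizer. So $h$ is odd.

Suppose the other class has at least two members. Let $J$ and $J'$ be the first two, in the order in which they follow $I_{N-1}$. Then $|J\setminus J'|=1$, and $J'=gJ$ for some $g\in D$. The set $J$ is $I_{N-1}$ with its first point removed or with one point $y$ added. If $J$ is an interval for the new labels, it has even size. Its images under $D$ are then its even translates, and none of them differs from $J$ in exactly one point.

So $J=I_{N-1}\cup\{y\}$ with $y$ not adjacent to $I_{N-1}$. Then $J'$ also consists of an interval of size $h$ and an isolated point. Now $J'$ is obtained from $J$ by removing $N-1$ and adding one point, so it contains $y$ and the interval $\{N,\dots,N+h-2\}$. This interval has $h-1\ge2$ points and is not adjacent to $y$, so $y$ must be the isolated point of $J'$. Thus $g$ fixes $y$, whence $g=1$ and $J'=J$, a contradiction.
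\end{proof}

\begin{corollary}
Let $x$ be any Sturmian word. For all large $j$, the generalized quaternion group $Q$ of order $n=2^j$ embeds in $S_n$, but no subgroup of $S_n$ isomorphic to $Q$ is extremal for $x$. Hence \cite[Theorem~2]{CPZ} fails for every Sturmian word if the groups are not required to be Abelian.
\end{corollary}

\begin{proof}
Cayley's theorem gives an embedding. Every non-trivial subgroup of $Q$ contains its unique involution, so a faithful action of $Q$ has a point with trivial stabilizer. Every copy of $Q$ in $S_n$ is therefore regular. As $Q$ is neither cyclic nor dihedral, Theorem~\ref{regular} applies.
\end{proof}

For the Fibonacci word one may take $n=32$, where $k=12$.

\end{document}
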